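\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\LM}{L_\C(\M)}
\newcommand{\bp}{\mathbin\square}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Ho}{Ho}

\begin{document}

\title[Short proofs on monoidal Bousfield localizations]{Short Proofs on Monoidal Bousfield Localizations and Algebras over Operads}
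\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, from weaker hypotheses, of White's theorems on left Bousfield localizations of monoidal model categories. Preservation of algebras over an operad takes a single lift. Both forms of the characterization of monoidal localizations follow from one lifting lemma, with no cell induction, smallness or properness. We also give self-contained proofs of the theorems on the commutative monoid axiom and the monoid axiom, and show by example that two assumptions implicit in the former cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Left Bousfield localization adds weak equivalences to a model category while keeping its cofibrations. It originates in the localization of spaces at a homology theory \cite{bousfield}, and its general theory is set out in \cite{hirschhorn}. When the category has a tensor product, one wants to know whether the localization of a ring is again a ring. For ring spectra this is treated in \cite{EKMM}, and for algebras over coloured operads in \cite{CGMV}. White \cite{white} studied the question in an arbitrary monoidal model category $\M$, and determined when the usual axioms on $\M$ pass to its localization $\LM$ at a class of maps $\C$. In this paper we give shorter proofs of the four theorems stated in his introduction. No result of \cite{white} is used.

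We fix terminology in Section \ref{sec:prelim}, and prove the preservation theorem in Section \ref{sec:pres}.

\begin{main}\label{main:pres}
Let $P$ be an operad in a monoidal model category $\M$. If $P$-algebras inherit a semi-model structure from $\LM$, then $L_\C$ preserves $P$-algebras.
\end{main}

White also assumes that $\LM$ is monoidal and that $P$-algebras inherit a second semi-model structure from $\M$. We use the same local algebra as he does. The saving comes from treating cofibrant algebras first, which removes the chain of comparisons between replacement functors in \cite[Section 3]{white} and \cite[Section 5]{batanin-white}.

Section \ref{sec:monoidal} contains the characterization of monoidal localizations, through which Theorem \ref{main:pres} is applied.

\begin{main}\label{main:monoidal}
Let $\M$ be a monoidal model category whose cofibrant objects are flat. The localization $L_\C$ is monoidal exactly when $f\otimes K$ is a local equivalence for all $f\in\C$ and all cofibrant $K$. If $\M$ has a set $I$ of generating cofibrations with cofibrant domains, only the domains and codomains $K$ of maps in $I$ need be tested.
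\end{main}

In \cite[Section 4]{white}, $\M$ is left proper and cofibrantly generated, and the two assertions have separate proofs. One is a transfinite induction using the cube lemma. The other builds a new set of generating cofibrations by means of left properness and a smallness argument. We obtain both from Lemma \ref{lem:key}, and the first assertion then needs neither hypothesis. The tool is a lifting criterion of Joyal and Tierney \cite[Lemma 7.14]{JT}, whose short proof we include. The closest earlier use of it that we know is by Guti\'errez and Roitzheim \cite[Section 2]{GR}, who test Quillen bifunctors with it and go on to localize combinatorial model categories. Related criteria appear in \cite{barwick,BR} and \cite[Section 12]{lawson}, and the use of internal homs to test a localization goes back to Day \cite{day}.

In Section \ref{sec:comm} we consider commutative monoids.

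\begin{main}\label{main:comm}
Let $\M$ be a left proper monoidal model category satisfying the strong commutative monoid axiom, and let $\LM$ satisfy the pushout product axiom. The following are equivalent.
\begin{enumerate}
\item The strong commutative monoid axiom holds in $\LM$.
\item Every $\Sym^n$ preserves local equivalences between cofibrant objects.
\end{enumerate}
If $J_\C$ is a set of generating trivial cofibrations of $\LM$ with cofibrant domains, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Sym^n(f)$ is a local equivalence for all $n$ and all $f\in J_\C$.
\end{enumerate}
These conditions imply that $\Sym=\coprod_{n\ge0}\Sym^n$ preserves local equivalences between cofibrant objects, and the converse holds if $\M$ is pointed.
\end{main}

The statement in \cite{white} does not mention the two provisos, on the domains of $J_\C$ and on pointedness. Its proof does take the domains to be cofibrant, and it uses that $\Sym^n(f)$ is a retract of $\Sym(f)$. Examples \ref{ex:domains} and \ref{ex:pointed} show that the statement is false if either proviso is omitted. That proof relies on \cite[Appendix A]{white-comm} and on the main theorem of \cite{batanin-white}. Ours uses one filtration twice, once in $\M$ and once in its arrow category.

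Finally, Section \ref{sec:monoid} treats the monoid axiom. Here we drop White's assumption that the domains of $I$ are cofibrant, and we do not need to study the $h$-cofibrations of $\LM$. A closely related result is in \cite[Section 6]{PS}.

\begin{main}\label{main:monoid}
Let $\M$ be left proper, $h$-monoidal and cofibrantly generated, with flat cofibrant objects. Suppose the domains and codomains of its generating cofibrations are finite relative to the $h$-cofibrations. If $L_\C$ is monoidal, then $\LM$ satisfies the monoid axiom.
\end{main}

\section{Preliminaries}\label{sec:prelim}

We use basic model category theory as in \cite{hirschhorn,hovey}. Throughout, $\M$ is a closed symmetric monoidal model category with unit $S$, internal hom $[-,-]$ and cofibrant replacement $Q$. Thus $\M$ satisfies two axioms. The \emph{pushout product axiom} says that the pushout product $h\bp g$ of two cofibrations is a cofibration, trivial if $h$ or $g$ is. The \emph{unit axiom} says that $QS\otimes X\to X$ is a weak equivalence for cofibrant $X$. An object $K$ is \emph{flat} if $-\otimes K$ preserves weak equivalences.

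For $h\colon X\to Y$ and $p\colon E\to B$, write $[h,p]$ for the map $[Y,E]\to[X,E]\times_{[X,B]}[Y,B]$. By adjunction, $h\bp g$ lifts against $p$ if and only if $g$ lifts against $[h,p]$. In particular, $[h,p]$ is a fibration when $h$ is a cofibration and $p$ is a fibration.

Let $\map(-,-)$ be the derived mapping space. A Quillen adjunction induces an adjunction on derived mapping spaces \cite[Proposition 17.4.16]{hirschhorn}. So for $K$ cofibrant and $Z$ fibrant, $[K,Z]$ is fibrant and
\begin{equation}\label{eq:adj}
\map(X\otimes K,Z)\simeq\map(X,[K,Z])
\end{equation}
naturally in cofibrant $X$. If $K$ is also flat, this holds for all $X$, since $QX\otimes K\to X\otimes K$ is a weak equivalence.

A fibrant object $Z$ is \emph{local} if $\map(f,Z)$ is a weak equivalence for all $f\in\C$. A map $g$ is a \emph{local equivalence} if $\map(g,Z)$ is a weak equivalence for all local $Z$. The model category $\LM$ has the cofibrations of $\M$, and the local equivalences as its weak equivalences. It therefore has the same trivial fibrations as $\M$, and its fibrations are fibrations of $\M$. Its fibrant objects are local, and a local equivalence between local objects is a weak equivalence \cite[Chapter 3]{hirschhorn}.

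\begin{convention}
As in \cite{white}, we assume that $\LM$ exists and, without loss of generality, that $\C$ consists of cofibrations between cofibrant objects. The fibrations and trivial cofibrations of $\LM$ are called \emph{local fibrations} and \emph{local trivial cofibrations}. Terms without the word ``local'' refer to $\M$.
\end{convention}

\section{The Preservation Theorem}\label{sec:pres}

For $X\in\M$, let $q\colon QX\to X$ be a cofibrant replacement, and let $j\colon QX\to L_\C(X)$ be a local trivial cofibration to a fibrant object of $\LM$. The \emph{localization map} is $l_X=jq^{-1}$ in $\Ho(\M)$. Up to weak equivalence, $L_\C(X)$ depends only on the weak equivalence type of $X$.

Let $U$ be the forgetful functor from $P$-algebras to $\M$. An algebra is \emph{cofibrant} if it lifts against all algebra maps that $U$ sends to trivial fibrations. This notion is the same for $\M$ and $\LM$. In a semi-model structure \cite{spitzweck} \emph{inherited} from $\LM$, the weak equivalences and fibrations are the maps that $U$ sends to local equivalences and local fibrations. We need only two consequences of the axioms: every algebra receives a trivial fibration from a cofibrant algebra, and every cofibrant algebra has a weak equivalence to a fibrant algebra.

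\begin{defn}[{\cite[Definition 3.1]{white}}]\label{def:pres}
The localization $L_\C$ \emph{preserves $P$-algebras} if the following hold.
\begin{enumerate}
\item For each $P$-algebra $E$ there is a $P$-algebra $\widetilde E$ with $U\widetilde E$ weakly equivalent to $L_\C(UE)$.
\item If $E$ is cofibrant, one can choose $\widetilde E$ with $U\widetilde E$ local, together with an algebra map $r\colon E\to\widetilde E$ and a weak equivalence $\beta\colon L_\C(UE)\to U\widetilde E$ such that $\beta\circ l_{UE}=Ur$ in $\Ho(\M)$.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{main:pres}]
Let $E$ be cofibrant, and let $r\colon E\to\widetilde E$ be a fibrant replacement of algebras. Then $Ur$ is a local equivalence and $U\widetilde E$ is fibrant in $\LM$. So $Ur\circ q$ extends along $j$ to a map $\beta\colon L_\C(UE)\to U\widetilde E$. By two out of three, $\beta$ is a local equivalence between local objects, hence a weak equivalence. The equation $\beta j=Ur\circ q$ gives (2). For (1), apply (2) to a cofibrant replacement $E'\to E$. This is a trivial fibration in $\M$, so $L_\C(UE')\simeq L_\C(UE)$.
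\end{proof}

\section{Characterizing Monoidal Localizations}\label{sec:monoidal}

\begin{defn}[{\cite[Definition 4.4]{white}}]
The localization $L_\C$ is \emph{monoidal} if the pushout product and unit axioms hold in $\LM$ and its cofibrant objects are flat there.
\end{defn}

The cofibrations of $\M$ need not be generated by those between cofibrant objects. The next lemma is the reason this does not matter.

\begin{lemma}[Joyal--Tierney]\label{lem:JT}
A fibration $p\colon E\to B$ with the right lifting property for all cofibrations between cofibrant objects is trivial.
\end{lemma}

\begin{proof}
Take a cofibrant replacement $a\colon QE\to E$, and write $pa=bi$ with $i$ a cofibration and $b$ a weak equivalence. By hypothesis there is a map $\ell$ with $\ell i=a$ and $p\ell=b$. In $\Ho(\M)$, the map $\ell$ has a right inverse and a left inverse. So $\ell$ is a weak equivalence, and hence so is $p$.
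\end{proof}

\begin{lemma}\label{lem:key}
Let $\T$ be either the class of all cofibrations between cofibrant objects, or a set of generating cofibrations with cofibrant domains. Let $h\colon X\to Y$ be a cofibration such that $h\otimes K$ is a local equivalence for every domain or codomain $K$ of a map in $\T$. Then $h\bp g$ is a local trivial cofibration for every cofibration $g$.
\end{lemma}

\begin{proof}
Let $i\colon K\to L$ be in $\T$. As $K$ is cofibrant, $h\otimes K$ is a local trivial cofibration. The local equivalence $h\otimes L$ is a pushout of $h\otimes K$ followed by the cofibration $h\bp i$. So $h\bp i$ is a local trivial cofibration.

Now let $p$ be a local fibration. Then $[h,p]$ is a fibration of $\M$, and we have just shown that it has the right lifting property for $\T$. It is therefore a trivial fibration, by Lemma \ref{lem:JT} in the first case and by definition in the second. So every cofibration $g$ lifts against $[h,p]$, which means that $h\bp g$ lifts against $p$.
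\end{proof}

\begin{proof}[Proof of Theorem \ref{main:monoidal}]
The condition is necessary, since the maps in $\C$ are local equivalences and cofibrant objects are flat in a monoidal localization.

Assume the condition, and let $K$ be cofibrant and $Z$ local. By \eqref{eq:adj}, $\map(g\otimes K,Z)$ is a weak equivalence if and only if $\map(g,[K,Z])$ is. Taking $g\in\C$ shows that $[K,Z]$ is local. Taking $g$ to be any local equivalence then shows that $g\otimes K$ is one. So cofibrant objects are flat in $\LM$. The first case of Lemma \ref{lem:key} now applies to every local trivial cofibration $h$, and gives the trivial part of the pushout product axiom. The cofibration part and the unit axiom are inherited from $\M$.

For the last assertion, apply Lemma \ref{lem:key} with $\T=I$, with $h=f\in\C$, and with $g$ the map $\emptyset\to K$ for $K$ cofibrant. Then $h\bp g=f\otimes K$.
\end{proof}

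\section{Symmetric Powers and the Commutative Monoid Axiom}\label{sec:comm}

Write $\Sym^nX=X^{\otimes n}/\Sigma_n$ and $f^{[n]}=f^{\square n}/\Sigma_n$.

\begin{defn}[\cite{white-comm}]
The \emph{strong commutative monoid axiom} asks that $f\mapsto f^{[n]}$ preserve cofibrations and trivial cofibrations for all $n\ge1$.
\end{defn}

We begin with some category theory. Let $\V$ be a cocomplete symmetric monoidal category whose product preserves colimits in each variable. Its arrow category $(\Arr(\V),\square)$ is another such category, with unit $\emptyset\to S$, and there the $n$th symmetric power of $f$ is $f^{[n]}$. A morphism $\sigma$ of $\Arr(\V)$ is a square in $\V$. Let $c(\sigma)$ be its corner map, from the pushout to the final vertex. For every arrow $g$ we have
\begin{equation}\label{eq:corner}
c(g\bp\sigma)\cong g\bp c(\sigma),
\end{equation}
since both sides are the map from the colimit of the same punctured cube to its final vertex. The following filtration is standard; see \cite{GG}.

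\begin{lemma}\label{lem:filt}
Let $u\colon X\to Y$ be a pushout of $f$ in $\V$, and let $n\ge1$. Then $\Sym^n(u)$ is a composite $F_0\to\dots\to F_n$, where $F_{k-1}\to F_k$ is a pushout of $\Sym^{n-k}X\otimes f^{[k]}$ and the last map is $u^{[n]}$.
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\dots,n\}$, let $Y_T$ be the $n$-fold tensor product with $Y$ in the positions $T$ and $X$ elsewhere. Let $D_k$ be the colimit of the $Y_T$ with $|T|\le k$, and put $F_k=D_k/\Sigma_n$. We get $D_k$ from $D_{k-1}$ by attaching one copy of $X^{\otimes(n-k)}\otimes u^{\square k}$ for each $T$ of size $k$. The group $\Sigma_n$ permutes these copies transitively, with stabilizer $\Sigma_{n-k}\times\Sigma_k$. So $F_{k-1}\to F_k$ is a pushout of $\Sym^{n-k}X\otimes u^{[k]}$, and is $u^{[n]}$ when $k=n$.

By \eqref{eq:corner}, $g\bp-$ preserves pushout squares. Changing one factor at a time shows that the equivariant square $f^{\square k}\to u^{\square k}$ is a pushout. Hence $u^{[k]}$ is a pushout of $f^{[k]}$.
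\end{proof}

From now until the end of the proof of Theorem \ref{main:comm}, assume its hypotheses. Following \cite{GG}, call $f$ \emph{symmetrizable} if $f^{[n]}$ is a local trivial cofibration for all $n\ge1$. Closure results like the next one are proved in \cite{GG,PS} and \cite[Appendix A]{white-comm}. Applying Lemma \ref{lem:filt} in the arrow category lets us handle pushouts and composites in one step.

\begin{lemma}\label{lem:cell}
A retract of a transfinite composite of pushouts of symmetrizable maps is symmetrizable.
\end{lemma}

\begin{proof}
Retracts are clear, as $f\mapsto f^{[n]}$ is a functor. Call a morphism $\sigma$ of $\Arr(\M)$ \emph{good} if $c(\sigma)$ is a local trivial cofibration. Equivalently, $\sigma$ lifts against $(\id_E,p)\colon\id_E\to p$ for every local fibration $p\colon E\to B$. So good morphisms are closed under pushouts and transfinite composites.

Let $f\colon X_0\to X_\lambda$ be a transfinite composite in which $X_\alpha\to X_{\alpha+1}$ is a pushout of a symmetrizable map $j_\alpha$. Write $f_\alpha\colon X_0\to X_\alpha$ for the partial composites. The functor $e\colon\M\to\Arr(\M)$, $e(A)=(\emptyset\to A)$, is symmetric monoidal and preserves colimits, and $f_\alpha\to f_{\alpha+1}$ is a pushout of $e(j_\alpha)$. By Lemma \ref{lem:filt} in $\Arr(\M)$, the morphism $f_\alpha^{[n]}\to f_{\alpha+1}^{[n]}$ is a composite of pushouts of the morphisms
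\[
f_\alpha^{[n-k]}\bp e\bigl(j_\alpha^{[k]}\bigr),\qquad 1\le k\le n.
\]
By \eqref{eq:corner}, these have corner maps $f_\alpha^{[n-k]}\bp j_\alpha^{[k]}$. The first factor is the unit if $k=n$. Otherwise it is a cofibration, by the axiom on $\M$. So these morphisms are good.

Symmetric powers preserve colimits of chains, so $f_0^{[n]}\to f^{[n]}$ is good. As $f_0$ is an identity, $f_0^{[n]}$ is an isomorphism, and the corner map is $f^{[n]}$ itself.
\end{proof}

\begin{lemma}\label{lem:sym}
A local trivial cofibration $f\colon X\to Y$ with $X$ cofibrant is symmetrizable if and only if all $\Sym^n(f)$ are local equivalences. In that case they are local trivial cofibrations.
\end{lemma}

\begin{proof}
For $m\ge1$ the object $\Sym^mX$ is cofibrant, by the axiom applied to $\emptyset\to X$. Suppose $f^{[k]}$ is a local trivial cofibration for $1\le k<n$. By Lemma \ref{lem:filt}, $\Sym^n(f)$ is then a local trivial cofibration followed by the cofibration $f^{[n]}$. Both claims follow by induction on $n$ and two out of three.
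\end{proof}

The last lemma is a variant of \cite[Proposition 13.2.1]{hirschhorn}; compare \cite[Proposition 4.3]{hovey-comod}. It uses only left properness.

\begin{lemma}\label{lem:retract}
Every local trivial cofibration $f\colon X\to Y$ is a retract of a composite $tu$, where $t$ is a trivial cofibration of $\M$ and $u$ is a pushout of a local trivial cofibration between cofibrant objects.
\end{lemma}

\begin{proof}
Factor $QX\to X\to Y$ as a cofibration $i\colon QX\to Y'$ followed by a trivial fibration. Then $i$ is a local trivial cofibration. Let $u\colon X\to W$ be its pushout along $QX\to X$. By left properness $Y'\to W$ is a weak equivalence, and hence so is $W\to Y$. Factor the latter as a trivial cofibration $t$ followed by a trivial fibration $p$. Since $f=ptu$ lifts against $p$, it is a retract of $tu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:comm}]
Since $\LM$ has the cofibrations of $\M$, condition (1) says that all local trivial cofibrations are symmetrizable.

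Assume (1). By Lemma \ref{lem:sym}, each $\Sym^n$ takes local trivial cofibrations between cofibrant objects to local trivial cofibrations, and so does their coproduct $\Sym$. Ken Brown's lemma \cite[Lemma 1.1.12]{hovey} gives (2) and the assertion about $\Sym$. Clearly (2) implies (3).

Assume (2). Local trivial cofibrations between cofibrant objects are symmetrizable by Lemma \ref{lem:sym}, and trivial cofibrations of $\M$ are so by hypothesis. Lemmas \ref{lem:retract} and \ref{lem:cell} give (1). Similarly, (3) makes the maps of $J_\C$ symmetrizable, and Lemma \ref{lem:cell} gives (1).

Finally, if $\M$ is pointed, then $\Sym^n(f)$ is a retract of $\Sym(f)$, which gives the converse.
\end{proof}

The next two examples are not needed for any proof. They show that the provisos in Theorem \ref{main:comm} are necessary, even under all the hypotheses of \cite[Theorem 3]{white}. In each, the model structures exist by the recognition theorem \cite[Theorem 2.1.19]{hovey}: relative $J$-cell complexes are cofibrations and weak equivalences, and the $I$-injective maps are the $J$-injective weak equivalences.

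\begin{example}\label{ex:domains}
Let $R=\mathbb Z_{(p)}$ and $A=R[t]/(t^2+pt-1)$. Let $\M$ be the poset of $R$-submodules of $A$, with the product of submodules as $\otimes$. Call $V\subseteq V'$ a weak equivalence if both or neither contain $1$. Put
\[
I=\{0\to p^kR: k\ge0\},\qquad J=\{0\to p^kR:k\ge1\}.
\]
The cofibrations are the maps $V\to V+N$ with $N$ an ideal of $R$. An inclusion is $I$-injective (resp.\ $J$-injective) if it becomes an equality on intersecting with $R$ (resp.\ $pR$). Since $R$ is local, $1\in V+pR$ implies $1\in V$. This gives the model structure and its left properness. The pushout product axiom is clear on generators, and cofibrant objects are flat because $1\notin pA$. Group actions in a poset are trivial, so the strong commutative monoid axiom holds.

Take $\C=\emptyset$, so that (1) holds, and take $J_\C=J\cup\{f\}$, where $f$ is the trivial cofibration $Rt\to Rt+pR$. The codomain of $\Sym^2(f)$ contains $t^2+pt=1$, but its domain $R(1-pt)$ does not. So (3) fails for this $J_\C$.
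\end{example}

\begin{example}\label{ex:pointed}
Let $G$ be the group of order two, and let $\M$ be the cartesian category of $G$-sets. Call $X\to Y$ a weak equivalence if there exists a map $Y\to X$. Put
\[
I=\{\emptyset\to G,\ \emptyset\to *\},\qquad J=\{G\to G\amalg G,\ *\to *\amalg *\}.
\]
The cofibrations are the injections. All objects are cofibrant, fibrant and flat, so $\M$ is left proper. Pushout products of injections are injections, and so are their $\Sigma_n$-quotients. A map $Y\to X$ supplies the backward maps needed in the trivial cases of the pushout product and strong commutative monoid axioms.

The cosimplicial resolution $X\times\{0,\dots,n\}$ shows that $\map(X,Z)$ is contractible if there is a map $X\to Z$, and empty otherwise. So for $\C=\{\emptyset\to G\}$ the local objects are the nonempty ones, and $X\to Y$ is a local equivalence when both or neither have a fixed point. The localization exists, with $J_\C=\{\emptyset\to G,\ *\to *\amalg *\}$, and it is monoidal by Theorem \ref{main:monoidal}. Every $\Sym(X)$ has the fixed point $\Sym^0X$, so $\Sym$ sends all maps to local equivalences. But $\Sym^2G$ has a fixed point, so $\Sym^2(\emptyset\to G)$ is not a local equivalence.
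\end{example}

\section{The Monoid Axiom}\label{sec:monoid}

The \emph{monoid axiom} \cite{SS} asks that transfinite composites of pushouts of maps $f\otimes Z$ be weak equivalences, where $f$ is a trivial cofibration and $Z$ is any object.

\begin{defn}[\cite{BB}]
A map $X\to Y$ is an \emph{$h$-cofibration} if $-\amalg_XY$ preserves weak equivalences between objects under $X$. The category $\M$ is \emph{$h$-monoidal} if, for all $Z$, the functor $-\otimes Z$ sends cofibrations to $h$-cofibrations, and trivial cofibrations to $h$-cofibrations that are weak equivalences.
\end{defn}

By pasting pushouts, $h$-cofibrations are closed under pushout, and they include the cofibrations when $\M$ is left proper. An object $K$ is \emph{finite} relative to them if $\M(K,-)$ preserves the colimit of every $\beta$-sequence of $h$-cofibrations, for every limit ordinal $\beta$.

\begin{proof}[Proof of Theorem \ref{main:monoid}]
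Let $\cH$ be the class of $h$-cofibrations of $\M$ that are local equivalences. The theorem follows from three claims.

\emph{The class $\cH$ is closed under pushout.} Let $X\to Y$ be in $\cH$, and let $X\to A$ be any map. Factor the latter as a cofibration followed by a weak equivalence. Since $X\to Y$ is an $h$-cofibration, we may assume that $X\to A$ is a cofibration. Factor $X\to Y$ as a local trivial cofibration $X\to Y'$ followed by a trivial fibration. Then $A\to A\amalg_XY'$ is a local trivial cofibration, and $A\amalg_XY'\to A\amalg_XY$ is a weak equivalence by left properness.

\emph{If $f$ is a local trivial cofibration, then $f\otimes Z\in\cH$.} By $h$-monoidality, $f\otimes Z$ is an $h$-cofibration, and it is a weak equivalence if $f$ is a trivial cofibration of $\M$. If $f$ is a map between cofibrant objects, then by flatness $f\otimes Z$ is weakly equivalent to $f\otimes QZ$, which is a local equivalence because $L_\C$ is monoidal. The general case follows from these two by Lemma \ref{lem:retract} and the first claim.

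\emph{A transfinite composite $X_0\to X_\lambda$ of maps in $\cH$ is a local equivalence.} We argue as in \cite[Section 7.4]{hovey} and \cite[Section 8]{white}. We build a sequence of local trivial cofibrations $Y_0\to Y_1\to\cdots$ with compatible trivial fibrations $q_\alpha\colon Y_\alpha\to X_\alpha$ for $\alpha\le\lambda$, starting from $q_0=\id$. Given $q_\alpha$, factor the local equivalence $Y_\alpha\to X_{\alpha+1}$ as a cofibration followed by a trivial fibration. At a limit ordinal $\beta$, take the colimit. Both sequences consist of $h$-cofibrations. So by finiteness, any square from a generating cofibration to $q_\beta$ factors through some $q_\alpha$ with $\alpha<\beta$, where it has a lift. Thus $q_\beta$ is a trivial fibration. Now $X_0\to X_\lambda$ is the local trivial cofibration $Y_0\to Y_\lambda$ followed by $q_\lambda$.
\end{proof}

\begin{remark}
Suppose the hypotheses of Theorems \ref{main:comm} and \ref{main:monoid} both hold. By the first two claims, the equivalence in Lemma \ref{lem:sym} then holds for arbitrary $X$. So in this case condition (3) of Theorem \ref{main:comm} may be tested on any set $J_\C$ of generating trivial cofibrations.
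\end{remark}

\end{document}
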